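\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\f}{\mathfrak}
\newcommand{\g}{\f g}\newcommand{\h}{\f h}\newcommand{\m}{\f m}
\newcommand{\so}{\f{so}}\newcommand{\su}{\f{su}}\newcommand{\gl}{\f{gl}}
\newcommand{\fsl}{\f{sl}}\newcommand{\fsp}{\f{sp}}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\HH}{\mathbb H}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Herm}{Herm}

\title{The index of pseudo-Riemannian symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a simple symmetric space of any signature. We prove that every linear subspace of a tangent space is in general position with respect to a generic maximal flat, and we deduce that the rank of $M$ is a lower bound for the codimension of its proper totally geodesic submanifolds. We then determine the least such codimension for every $M$, both among all submanifolds and among nondegenerate ones. As a consequence, the index conjecture holds in every signature.
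\end{abstract}
\maketitle

\section{Introduction}

The index $i(M)$ of a symmetric space $M$ is the least codimension of a proper totally geodesic submanifold. It was introduced by Onishchik (\cite{On}). For irreducible Riemannian $M$, Berndt and Olmos proved in \cite{BO1} that $\rk(M)\le i(M)$, by showing that each proper totally geodesic submanifold is transversal to some maximal flat. They settled the equality case in \cite{BO2}. The computation of the index was continued in \cite{BO3} and \cite{BOR} and completed in \cite{BO4}. The last paper proves the index conjecture: apart from $G_2/SO_4$ and its dual, the index is attained by a reflective submanifold, that is, by a component of the fixed point set of an involution.

All of this work assumes a definite metric, and the transversality theorem assumes a totally geodesic submanifold. Here we remove both assumptions. Indefinite metrics bring two new features. A totally geodesic submanifold can be degenerate, and a totally geodesic submanifold of the associated compact space need not have a counterpart in $M$. We know of no earlier determination of the index in this setting.

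We call a symmetric space $M=G/H$ \emph{simple} if $\g$ is semisimple and has no nontrivial ideal invariant under the involution. The metric is given by the Killing form. These are the spaces classified by Berger (\cite{Be}), and they include the irreducible Riemannian symmetric spaces. In $i(M)$ we allow degenerate submanifolds. We write $i^*(M)$ for the least codimension of a proper \emph{nondegenerate} totally geodesic submanifold. Our first result is new also for Riemannian spaces.

\begin{theorem}\label{A}
Let $M$ be a simple symmetric space of rank $r$, and let $V\subset T_oM$ be any linear subspace, of codimension $c$.
\begin{enumerate}
\item If $\f a\subset T_oM$ is a Cartan subspace, then $\dim(V\cap g\f a)=\max\{0,r-c\}$ for all $g$ in an open dense subset of the connected isotropy group.
\item If $c<r$, then the vectors $R(x,y)z$ with $x,y,z\in V$ span $T_oM$.
\end{enumerate}
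In particular, $\rk(M)\le i(M)$.
\end{theorem}

This contains Theorems 1.1 and 3.3 of \cite{BO1}, and its proof uses no classification. Our second result replaces the inequality by exact values. A simple symmetric space is of \emph{complex type} if it is a holomorphic symmetric space viewed as a real one, and of \emph{real type} otherwise. A space of real type has an irreducible compact form $M_u$.

\begin{theorem}\label{B}
Let $M$ be a simple symmetric space.
\begin{enumerate}
\item If $M$ is of real type and not Riemannian up to sign, then $i(M)$ and $i^*(M)$ are given in Tables 1--3.
\item If $M$ is of complex type and $M_s$ is a real form of $M$ with split isotropy algebra, then $i(M)=2i(M_s)$ and $i^*(M)=2i^*(M_s)$.
\item $i^*(M)$ is attained by a reflective submanifold, unless $M$ is $G_2(\C)/SO_4(\C)$ or one of its real forms.
\end{enumerate}
\end{theorem}

Part (3) is the index conjecture in arbitrary signature. The Riemannian values from \cite{BO4} are an input to the proof. The new values can lie on either side of them. For instance, $E_{6(-26)}/SO_{9,1}\R$ has $i=8$ and $i^*=16$, while its compact form has index $12$.

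Section 2 fixes the notation and contains the tables. Section 3 proves Theorem \ref{A}. Section 4 reduces Theorem \ref{B} to two problems, one on invariant Lie triple systems and one on counting weights. They are solved in Sections 5 and 6.

\section{Preliminaries and basic facts}

We refer to \cite{Be}, \cite{He} and \cite{Lo} for the general theory. Let $\g=\h\oplus\m$ be the eigenspace decomposition of the involution $\sigma$, and let $B$ be the Killing form. Then $T_oM=\m$, $R(x,y)z=-[[x,y],z]$, $\h=[\m,\m]$ and $\m=[\h,\m]$, and $\h$ acts faithfully on $\m$. From now on $H$ is the connected group generated by $\ad\h$.

Totally geodesic submanifolds through $o$ correspond to Lie triple systems in $\m$. A Lie triple system is \emph{reflective} if it is the fixed space of an involutive automorphism $\tau\ne1$ of $\m$. It is then nondegenerate. A \emph{Cartan subspace} is a maximal abelian subspace of $\m$ consisting of semisimple elements, and its dimension is $\rk(M)$. Passing to the dual algebra $\h\oplus i\m$ only changes the sign of the triple product, so it affects none of our invariants.

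Fix a Cartan involution $\theta$ commuting with $\sigma$. It is unique up to conjugation by $H$. Its eigenspaces $\m_\pm\subset\m$ are Lie triple systems of Riemannian symmetric spaces. The space $\m_u=\m_+\oplus i\m_-$ is the Lie triple system of the compact form $M_u$, and the $\theta$-invariant Lie triple systems in $\m$ and in $\m_u$ correspond to each other.

An element $X\in\h$ is \emph{hyperbolic} if $\ad X$ is diagonalizable over $\R$. We write $\m_0(X)$, $\m_{>0}(X)$ and $\m_{\ge0}(X)$ for the corresponding sums of eigenspaces in $\m$, and put
\[
\nu(X)=\dim\m_{>0}(X),\qquad j(M)=\min\{\nu(X): 0\ne X\in\h\text{ hyperbolic}\}.
\]
If $\h$ is compact, then $j(M)=\infty$. As $\ad X$ is skew for $B$, we have $\dim\m=\dim\m_0(X)+2\nu(X)$.

By \cite{Be}, up to duality and the usual low-dimensional isomorphisms (triality included), the spaces of real type with noncompact $\h$ are those in Tables 1--3. Only noncompact $\h$ are meant in the tables. Square brackets give exceptional values, and ``$=$'' means $i^*(M)=i(M_u)$.

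\begin{table}[ht]\small
\caption{Classical spaces. In AIII, BDI and CII we assume $1\le p\le q$ and $q\ge2$. In AIII and BDI also $(p,q)\ne(2,2)$.}
\begin{tabular}{|l|l|l|l|}\hline
$M_u$ and $i(M_u)$ & $\h$ & $i^*(M)$ & $i(M)$\\\hline
AI: $SU_n/SO_n$, $n\ge3$ & $\so_{a,b}$ & $=$ & $n-1$\\
$n-1$ & $\so^*_n$, $n\ge6$ & $2n-4$ & $2n-5$ [$n=8$: 10]\\\hline
AII: $SU_{2n}/Sp_n$, $n\ge3$ & $\fsp_{a,b}$ & $=$ & $4n-7$ [$\fsp_{2,2}$: 6; $\fsp_{3,3}$: 15]\\
$4n-4$ [$n=3$: 6; $n=4$: 11] & $\fsp_n(\R)$ & $=$ & $2n-2$ [$n=3$: 3]\\\hline
AIII: $SU_{p+q}/S(U_pU_q)$ & $\f s(\f u_{a,b}+\f u_{c,d})$ & $=$ & $2p$\\
$2p$ & $\f s(\gl_p(\R)+\gl_q(\R))$ & $=$ & $p$\\
 & $\f s(\gl_{p/2}(\HH)+\gl_{q/2}(\HH))$ & $4p$ [$p=q=4$: 12] & $2p$\\
 & $\fsl_p(\C)+\R$, $p=q$ & $4p-4$ [$p=3$: 6] & $2p-1$\\
 & $\fsl_p(\C)+\so_2$, $p=q$ & $4p-4$ [$p=3$: 6] & $2p-2$\\\hline
BDI: $SO_{p+q}/SO_pSO_q$ & $\so_{a,b}+\so_{c,d}$ & $=$ & $p$\\
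$p$ & $\so^*_p+\so^*_q$, $(p,q)\ne(4,4)$ & $2p$ & $2p$\\
 & $\so_p(\C)$, $p=q\ge5$ & $2p-2$ & $2p-3$\\\hline
CI: $Sp_n/U_n$, $n\ge3$ & $\f u_{a,b}$ & $=$ & $2n-2$\\
$2n-2$ & $\gl_n(\R)$ & $=$ & $n$\\
 & $\gl_{n/2}(\HH)$ & $4n-8$ & $2n-1$ [$n=4$: 6]\\\hline
CII: $Sp_{p+q}/Sp_pSp_q$ & $\fsp_{a,b}+\fsp_{c,d}$ & $4p$ [$\fsp_{1,1}+\fsp_{1,1}$: 6] & $4p$ [$\fsp_{1,1}+\fsp_{1,1}$: 4]\\
$4p$ [$p=q=2$: 6] & $\fsp_p(\R)+\fsp_q(\R)$ & $=$ & $2p$\\
 & $\fsp_p(\C)$, $p=q$ & $8p-8$ [$p=2$: 6; $p=3$: 15] & $4p-3$ [$p=2$: 4]\\\hline
DIII: $SO_{2n}/U_n$, $n\ge5$ & $\f u_{a,b}$ & $=$ & $2n-4$ [$\f u_{3,3}$: 6]\\
$2n-2$ & $\gl_n(\R)$ & $=$ & $n-1$\\
 & $\gl_{n/2}(\HH)$ & $4n-8$ [$n=6$: 12] & $2n-3$ [$n=6$: 7; $n=8$: 12]\\\hline
\end{tabular}
\end{table}

\begin{table}[ht]\small
\caption{Simple Lie groups, where $\m\cong\h$. Here $n=a+b$.}
\begin{tabular}{|l|l|l|l|}\hline
$\h$ & $i(M_u)$ & $i^*(M)$ & $i(M)$\\\hline
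$\fsl_n(\R)$, $n\ge3$ & $2n-2$ [$n=3$: 3; $n=4$: 5] & $=$ & $n-1$\\
$\su_{a,b}\ne\su_{2,2}$, $n\ge3$ & $2n-2$ [$n=3$: 3; $n=4$: 5] & $2n-2$ [$n=3$: 3] & $2n-3$\\
$\fsl_n(\HH)$, $n\ge3$ & $4n-2$ & $8n-8$ [$n=3$: 14] & $4n-4$\\
$\so_{a,b}\ne\so_{3,3}$, $n\ge5$ & $n-1$ & $=$ & $n-2$\\
$\so^*_{2n}$, $n\ge5$ & $2n-1$ & $4n-4$ & $4n-7$ [$n=6$: 15]\\
$\fsp_n(\R)$, $n\ge3$ & $4n-4$ & $=$ & $2n-1$\\
$\fsp_{a,b}$, $n\ge3$ & $4n-4$ & $=$ & $4n-5$ [$\fsp_{2,2}$: 10]\\
$\g_{2(2)}$ & 6 & $=$ & 5\\
$\f f_{4(4)}$, $\f f_{4(-20)}$ & 16 & $=$ & 15\\
$\f e_{6(6)}$, $\f e_{6(-26)}$ & 26 & $=$ & 16\\
$\f e_{6(2)}$, $\f e_{6(-14)}$ & 26 & $=$ & 21\\
$\f e_{7(7)}$, $\f e_{7(-25)}$ & 54 & $=$ & 27\\
$\f e_{7(-5)}$ & 54 & $=$ & 33\\
$\f e_{8(8)}$, $\f e_{8(-24)}$ & 112 & $=$ & 57\\\hline
\end{tabular}
\end{table}

\begin{table}[ht]\small
\caption{Exceptional spaces, with $\fsl_2=\fsl_2(\R)$. We have $i^*(M)=i(M_u)$, except that $i^*(M)=16$ for the two entries marked $\dagger$.}
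\begin{tabular}{|l|c|c|p{9.3cm}|}\hline
$M_u$ & dim & $i(M_u)$ & $\h$ and $i(M)$\\\hline
G: $G_2/SO_4$ & 8 & 3 & $\fsl_2+\fsl_2$: 3\\\hline
FI: $F_4/Sp_3Sp_1$ & 28 & 8 & $\fsp_{2,1}+\su_2$, $\fsp_3(\R)+\fsl_2$: 8\\\hline
FII: $F_4/Spin_9$ & 16 & 8 & $\so_{8,1}$: 8;\quad $\so_{5,4}$: 4\\\hline
EI: $E_6/Sp_4$ & 42 & 14 & $\fsp_{3,1}$: 13;\quad $\fsp_{2,2}$, $\fsp_4(\R)$: 11\\\hline
EII: $E_6/SU_6Sp_1$ & 40 & 12 & $\su_{4,2}+\su_2$, $(\su_{5,1}+\fsl_2)^\dagger$: 12;\quad $\su_{3,3}+\fsl_2$: 11;\newline $\fsl_3(\HH)+\su_2$, $\fsl_6(\R)+\fsl_2$: 8\\\hline
EIII: $E_6/Spin_{10}U_1$ & 32 & 12 & $\so_{8,2}+\so_2$, $\so_{6,4}+\so_2$, $\so^*_{10}+\so_2$, $(\so_{9,1}+\R)^\dagger$: 8;\newline $\so_{5,5}+\R$: 6\\\hline
EIV: $E_6/F_4$ & 26 & 10 & $\f f_{4(-20)}$: 9;\quad $\f f_{4(4)}$: 6\\\hline
EV: $E_7/SU_8$ & 70 & 27 & $\su_{6,2}$: 20;\quad $\su_{4,4}$: 17;\quad $\fsl_4(\HH)$, $\fsl_8(\R)$: 15\\\hline
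EVI: $E_7/Spin_{12}Sp_1$ & 64 & 24 & $\so_{8,4}+\su_2$, $\so_{10,2}+\fsl_2$, $\so^*_{12}+\fsl_2$: 16;\newline $\so^*_{12}+\su_2$, $\so_{6,6}+\fsl_2$: 12\\\hline
EVII: $E_7/E_6U_1$ & 54 & 22 & $\f e_{6(2)}+\so_2$, $\f e_{6(-14)}+\so_2$: 12;\quad $\f e_{6(-26)}+\R$, $\f e_{6(6)}+\R$: 11\\\hline
EVIII: $E_8/Spin_{16}$ & 128 & 56 & $\so_{12,4}$: 32;\quad $\so^*_{16}$, $\so_{8,8}$: 29\\\hline
EIX: $E_8/E_7Sp_1$ & 112 & 48 & $\f e_{7(-5)}+\su_2$, $\f e_{7(-25)}+\fsl_2$, $\f e_{7(7)}+\fsl_2$: 24\\\hline
\end{tabular}
\end{table}

We will use the following result, see \cite[Theorem 1.1 and Table 1]{BO4}.

\begin{theorem}[Berndt--Olmos]\label{Riem}
The indices of the irreducible Riemannian symmetric spaces are the numbers $i(M_u)$ in the tables. For $G_2/SO_4$ the index is attained by $SU_3/SO_3$, and every reflective submanifold of positive dimension has codimension $4$. For every other compact space the index is attained by a reflective submanifold. One can take $F_4/Sp_3Sp_1$ in EII, $S^1\times E_6/Sp_4$ (locally) in EV, and $F_4$ in the group $E_6$.
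\end{theorem}

\section{Maximal flats in general position}

\begin{proof}[Proof of Theorem \ref{A}(1)]
Assume first that $\m$ is complex, and let $V$ be any real subspace. We use three standard facts (\cite{KR}). The Weyl group $W$ of $\f a$ acts irreducibly on $\f a$. Each element of $W$ is induced by an element of $H$. If $x\in\f a$ is regular, that is, annihilated by no restricted root, then $\m=\f a\oplus[\h,x]$.

For $g\in H$ consider the real linear map
\[
\varphi_g:\f a\to\m/V,\qquad x\mapsto gx+V.
\]
It depends analytically on $g$, so its rank takes its maximal value $\rho$ on an open dense set $U\subset H$. Suppose that $\rho<\min\{r,c\}$.

Let $g\in U$, $x\in\ker\varphi_g$ and $Y\in\h$. The rank is constant near $g$, so there is a smooth curve $x(t)$ in $\f a$ with $x(0)=x$ and $g\,e^{t\ad Y}x(t)\in V$. Differentiation gives $g[Y,x]\in V+g\f a$. If $x$ were regular, we would obtain $V+g\f a=\m$, contrary to $\rho<c$. Thus $\ker\varphi_g$ contains no regular vector, and so it lies in $\ker\alpha$ for some restricted root $\alpha$.

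Let $H_\alpha$ be the set of $g\in H$ for which $(\varphi_g,\alpha):\f a\to(\m/V)\oplus\C$ has rank at most $\rho$. An element $g\in U$ lies in $H_\alpha$ exactly when $\ker\varphi_g\subset\ker\alpha$. These finitely many analytic sets cover $U$, so $H_\alpha=H$ for some $\alpha$. If $n\in H$ induces $w\in W$ and $g\in U$, then $gn\in U$ and $\ker\varphi_{gn}=w^{-1}\ker\varphi_g$. Therefore
\[
\ker\varphi_g\subset\bigcap_{w\in W}w(\ker\alpha)=\{0\},
\]
contrary to $\rho<r$. Hence $\rho=\min\{r,c\}$, which is the assertion.

If $M$ is of real type, we apply this to $\m_\C$, $\f a_\C$ and $V_\C$. Some complex minor of $\varphi_g$ of size $\min\{r,c\}$ is then a nonzero holomorphic function on $H_\C$. It is nonzero on an open dense subset of the real form $H$.
\end{proof}

\begin{lemma}\label{rank}
For every $0\ne Y\in\h$, the rank of $\ad Y$ on $\m$ is at least $2r$.
\end{lemma}

\begin{proof}
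Let $N$ be the kernel of $\ad Y$ on $\m$. By what we just proved, there is a Cartan subspace $\f a$ with $\f a\cap N=\{0\}$ or $\f a+N=\m$. We have $B([Y,\f a],\f a)=B(Y,[\f a,\f a])=0$. If $\f a+N=\m$, then $[Y,\m]=[Y,\f a]$ is orthogonal to both $\f a$ and $N$. It is thus zero, which is impossible. So $\f a$ embeds in $\m/N$. Its image is isotropic for the symplectic form $B([Y,\cdot\,],\cdot\,)$, and hence $\dim\m/N\ge2r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(2)]
If $Y\in\h$ is orthogonal to $[V,V]$, then $\ad Y$ maps $V$ into $V^\perp$. Its rank on $\m$ is then at most $2c<2r$, and $Y=0$ by Lemma \ref{rank}. Thus $[V,V]=\h$. If $z\in\m$ is orthogonal to $[\h,V]$, then $[z,V]=0$, and the Jacobi identity gives $[z,\h]=0$. So $z$ is orthogonal to $[\h,\m]=\m$ and $z=0$. We conclude that $[[V,V],V]=\m$. In particular, a proper Lie triple system has codimension at least $r$.
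\end{proof}

\section{Maximal Lie triple systems}

The next result adapts the classical fact that a maximal subalgebra of a semisimple Lie algebra is reductive or parabolic.

\begin{proposition}\label{dich}
\begin{enumerate}
\item A maximal proper Lie triple system in $\m$ is either $H$-conjugate to a $\theta$-invariant one, or equal to $\m_{\ge0}(X)$ for some $0\ne X\in\h$ with $\theta X=-X$.
\item $i^*(M)$ is the least codimension of a proper $\theta$-invariant Lie triple system. In particular, $i^*(M)\ge i(M_u)$ if $M$ is of real type.
\item $i(M)=\min\{i^*(M),j(M)\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\m'$ be maximal, and let $\f l$ be the sum of $\m'$ and its normalizer in $\h$. A proper $\sigma$-invariant subalgebra containing $\f l$ meets $\m$ in $\m'$, and so it equals $\f l$. Since $\f l$ is not an ideal, it is its own normalizer in $\g$ and hence algebraic. Let $\f n$ be the ideal of nilpotent elements in its radical.

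If $\f n=0$, then $\f l$ is a reductive algebraic subalgebra, and by \cite{Mo} some Cartan involution $\theta'$ preserves it. The automorphism $P=(\sigma\theta')^2$ is positive and self-adjoint, and it preserves $\f l$. The Cartan involution $P^{1/4}\theta'P^{-1/4}$ preserves $\f l$ and commutes with $\sigma$. It is therefore $H$-conjugate to $\theta$.

If $\f n\ne0$, the normalizer of $\f n$ is proper and $\sigma$-invariant, so it equals $\f l$. A subalgebra that is the normalizer of the set of nilpotent elements of its radical is parabolic (\cite[Ch.~VIII, \S10, Theorem 2]{Bo}). Let $X$ be the vector in the center of $\f l\cap\theta\f l$ that is dual to $Y\mapsto\operatorname{tr}(\ad Y|_{\f n})$. Then $\theta X=-X$, and $\f l$ is the sum of the nonnegative eigenspaces of $\ad X$. The construction is $\sigma$-invariant, so $X\in\h$.

(2) The form $B$ is definite on $\m_+$ and on $\m_-$, so $\theta$-invariant subspaces are nondegenerate. Conversely, let $\m'$ be a proper nondegenerate Lie triple system, and apply (1) to a maximal one containing it. In the first case we obtain a proper $\theta$-invariant system of at least the same dimension. In the second case $\m'\cap\m_{>0}(X)=\{0\}$, because $\m_{>0}(X)$ is orthogonal to $\m_{\ge0}(X)$. Hence $\dim\m'\le\dim\m_0(X)$, and $\m_0(X)$ is a proper $\theta$-invariant Lie triple system.

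(3) For every hyperbolic $X\ne0$, the space $\m_{\ge0}(X)$ is a Lie triple system of codimension $\nu(X)>0$. Now use (1) and (2).
\end{proof}

The following lemma applies the Riemannian theory to each of $\m_+$ and $\m_-$.

\begin{lemma}\label{split}
Let $\m_\pm=\f z_\pm\oplus\f s_\pm$, where $\f z_\pm$ is the flat factor and $\f s_\pm$ belongs to an irreducible Riemannian symmetric space $S_\pm$. Assume that $[\f s_\pm,\f s_\pm]$ acts irreducibly on $\f s_\mp$, and that no proper $\theta$-invariant Lie triple system contains $\f s_+\oplus\f s_-$. Then
\[
i^*(M)\ge\min\{i(S_+)+i(S_-),\ \dim S_+,\ \dim S_-\}.
\]
\end{lemma}

\begin{proof}
Let $\m'=\m'_+\oplus\m'_-$ be a proper $\theta$-invariant Lie triple system. The projections of $\m'_\pm$ to $\f s_\pm$ are Lie triple systems. If both are proper, the codimension of $\m'$ is at least $i(S_+)+i(S_-)$.

Suppose that $\m'_+$ projects onto $\f s_+$; the other case is symmetric. Then $[\m'_+,\m'_+]=[\f s_+,\f s_+]$ and $\f s_+\subset\m'_+$. This algebra preserves $\m'_-$, so the projection of $\m'_-$ is $\{0\}$ or $\f s_-$. The latter would give $\f s_-\subset\m'_-$ as well, which is excluded. So the codimension of $\m'$ is at least $\dim S_-$.
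\end{proof}

\section{The nondegenerate index}

In this section $M$ is of real type and $\h$ is noncompact. We verify the values of $i^*(M)$ in the tables.

\subsection{Constructions}
Let $K$ be the connected isotropy group of $M_u$, acting on $\m_u$. Every element of $K$ is conjugate into a given maximal torus. This gives:
\begin{quote}
$(*)$ If $\theta$ and an involution $\tau$ of $\m_u$ both lie in $K\cup(-K)$, then a conjugate of $\tau$ commutes with $\theta$, and so it defines an involution of $\m$.
\end{quote}
All automorphisms of $\m_u$ lie in $K\cup(-K)$ for AII, FI, FII, EI, EIV, EVI, EVIII, EIX and the groups $G_2,F_4,E_7,E_8$. Indeed, in these cases $\m_\C$ is irreducible, and no outer automorphism of $K$ preserves this representation. So Theorem \ref{Riem} and $(*)$ give a reflective system of codimension $i(M_u)$.

\smallskip\noindent\emph{The other classical spaces.}
Take the standard module of $\h$, or the larger one if there are two. Split off a line over $\R$, $\C$ or $\HH$ (nondegenerate if there is a form), or a symplectic plane if the form is alternating. The reflection in this summand acts on $\m$. Its $(-1)$-eigenspace consists of the off-diagonal matrix blocks, and its dimension is the unbracketed value of $i^*$. For example, $\so^*_n$ in AI has $\m_\C=S^2_0\C^n$, a quaternionic line is a complex plane, and we obtain $2(n-2)$. The bracketed values are realized by the following reflective systems.
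\begin{itemize}
\item For $\f s(\gl_2(\HH)+\gl_2(\HH))$, the pairs of skew-Hermitian matrices in $\m=M_2(\HH)^2$.
\item For $\fsl_3(\C)+\R$, the system $\Herm_3(\R)^2\subset\Herm_3(\C)^2=\m$. For $\gl_3(\HH)$ in DIII, the system $\Herm_3(\C)^2\subset\Herm_3(\HH)^2=\m$.
\item For $\fsl_3(\C)+\so_2$, $\fsp_2(\C)$, $\fsp_3(\C)$ and the group $SL_3(\HH)$, the larger of $\m_+$ and $\m_-$.
\item For CII with $p=q=2$ and two isomorphic summands, the $10$-dimensional eigenspace of an involution interchanging them.
\item For the groups $SL_3(\R)$ and $SU_{2,1}$, the orthogonal complements of $\so_3$ and $\so_{2,1}$. For $SL_4(\R)$, the subalgebra $\fsp_2(\R)$.
\end{itemize}

\smallskip\noindent\emph{EIII and EVII.}
The involution $\tau$ realizing $i(M_u)$ has eigenspaces of unequal dimensions. It is therefore holomorphic and lies in $K$. If the center of $\h$ is $\so_2$, then also $\theta\in K$, and $(*)$ applies.

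If the center is $\R$, then $\m=E\oplus E^*$. For $\so_{9,1}$, $\so_{5,5}$ and the two forms of $\f e_6$, the module $E$ has real gradings with dimensions $8+8$, $1+10+5$ and $1+16+10$, respectively. Add a central element to the grading element so that a summand of dimension $8$, $10$, respectively $16$ has degree zero. The resulting $X$ has eigenvalues $0,\pm1$ on $\m$. So $\m_0(X)$ is the fixed space of $e^{\pi i\ad X}$, and its codimension is $16$, $12$, respectively $22$.

\smallskip\noindent\emph{EII, EV and the group $E_6$.}
Every real form of $\f e_6$ has a symmetric subalgebra of type $\f f_4$, which settles the group case.

In EII and EV, the involution $\tau$ realizing $i(M_u)$ induces the involution of $\fsl_{2k}(\C)\subset\h_\C$ with fixed algebra $\fsp_k(\C)$, where $k=3$ or $4$. It is trivial on the remaining factor. With the exception of $\su_{5,1}$, each real form of $\fsl_{2k}(\C)$ in Table 3 has an involution of this type. After conjugating $\tau$ by $H_\C$, we may thus assume that it preserves $\h$. By Schur's lemma its complex conjugate is $\pm\tau$. The minus sign is impossible, since the eigenspaces of $\tau$ have unequal dimensions. So $\tau$ preserves $\m$.

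For $\su_{5,1}+\fsl_2$ we have $\theta\in K$. We apply $(*)$ to the negative of the action of $\operatorname{diag}(-1,-1,1,1,1,1)$ on $\Lambda^3\C^6\otimes\C^2$. Its fixed space has codimension $16$.

\smallskip\noindent\emph{Type G.}
All noncentral involutions in $K=SO_4$ are conjugate. We can therefore choose $\theta$ in the isotropy group $SO_3$ of $SU_3/SO_3$. This gives a $\theta$-invariant system of codimension $3$.

\subsection{Lower bounds}
If the asserted value is $i(M_u)$, we are done by Proposition \ref{dich}(2). For most other entries we use Lemma \ref{split}. The Cartan decompositions give the following spaces $S_\pm$, written in compact form and in either order.
\[
\begin{array}{ll|ll}
\h & S_\pm & \h & S_\pm\\\hline
\so^*_{2k}\text{ (AI)},\ k\ge5 & Sp_k/U_k,\ SU_k & \fsp_2+\fsp_{1,1} & \HH P^2\text{ twice}\\
\f s(\gl_a(\HH)+\gl_b(\HH)) & Sp_{a+b}/Sp_aSp_b\text{ twice} & \fsp_p(\C),\ p\ge5 & Sp_p,\ SU_{2p}/Sp_p\\
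\fsl_p(\C)+\R,\ p\ge5 & SU_p\text{ twice} & \gl_k(\HH)\text{ (DIII)},\ k\ne4 & SU_{2k}/Sp_k\text{ twice}\\
\fsl_p(\C)+\so_2,\ p\ge5 & Sp_p/U_p,\ SO_{2p}/U_p & \fsl_n(\HH)\text{ (group)},\ n\ne4 & Sp_n,\ SU_{2n}/Sp_n\\
\so^*_{2a}+\so^*_{2b} & SU_{a+b}/S(U_aU_b)\text{ twice} & \so^*_{2n}\text{ (group)} & SU_n,\ SO_{2n}/U_n\\
\so_p(\C) & SO_p,\ SU_p/SO_p & \su_{5,1}+\fsl_2 & SO_{10}/U_5\text{ twice}\\
\gl_k(\HH)\text{ (CI)} & Sp_k\text{ twice} & \so_{9,1}+\R & F_4/Spin_9\text{ twice}
\end{array}
\]
In each case both algebras $[\f s_\pm,\f s_\pm]$ contain the semisimple part of $\h^\theta$, which acts irreducibly on both $\f s_\pm$. (For $\fsp_2+\fsp_{1,1}$ use the ideal $\fsp_2$ instead.) The flat factors have total dimension at most $2$, and $i(M_u)>2$ whenever they occur. So the lemma applies. By Theorem \ref{Riem}, the number $i(S_+)+i(S_-)$ is the asserted value in each case, and it does not exceed $\dim S_\pm$.

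Nine entries remain. We treat them in the compact form, using Dynkin's list of maximal subalgebras of the classical algebras (\cite{Dy}).

\smallskip\noindent\emph{The groups $SU_{3,1}$ and $SL_4(\HH)$.}
A maximal Lie triple system in a compact simple Lie algebra is a subalgebra or the $(-1)$-eigenspace of an involution (\cite{IT}; see also \cite[Proposition 2]{DM}). In $\su_4$ the only system of codimension at most $5$ is therefore $\fsp_2$. It is not $\theta$-invariant, since $\su_{3,1}$ contains no real form of $\fsp_2(\C)$.

In $\su_8$ a proper system of codimension less than $24$ has dimension at least $40$, so it lies in $\f u_7$. As $i(SU_7)=12$, it contains $\su_7$. The line fixed by this $\su_7$ cannot be invariant under the quaternionic structure that defines $\theta$.

\smallskip\noindent\emph{The last seven entries.}
Suppose that $\m'\subset\m_u$ is a proper $\theta$-invariant Lie triple system of smaller codimension than asserted. Let $\g'=[\m',\m']\oplus\m'$, a proper subalgebra of the compact algebra $\g_u$. The dimension of a principal isotropy orbit in $\m'$ shows that $\dim\g'\ge2\dim\m'-\rk(M_u)$. We obtain:
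\[
\begin{array}{l|cccccc}
\h & \so^*_6 & \so^*_8 & \fsl_4(\C)+\R,\ \fsl_4(\C)+\so_2 & \fsp_3(\C) & \fsp_4(\C) & \gl_4(\HH)\\\hline
\g_u & \su_6 & \su_8 & \su_8 & \fsp_6 & \fsp_8 & \so_{16}\\
\dim\m'\ge & 13 & 24 & 21 & 22 & 41 & 33\\
\dim\g'\ge & 21 & 41 & 38 & 41 & 78 & 62
\end{array}
\]
By Dynkin's list there are two possibilities.

The first is that $\g'$ is $\fsp_3\subset\su_6$, or $\fsp_3+\fsp_3\subset\fsp_6$, or one of $\su_8,\f u_8\subset\so_{16}$. The symmetric spaces of these algebras with rank at most $\rk(M_u)$ have dimension at most $12$, $21$ and $32$, respectively. This is a contradiction.

The second is that $\g'$ has an ideal $\su(E)$, $\fsp(E)$ or $\so(E)$, where $E$ is a proper subspace of more than half the dimension $N$ of the standard module. The subspace $E$ is determined by $\g'$, so it is preserved by the linear or antilinear maps that induce $\sigma$ and $\theta$. In AI, $\theta$ is induced by a quaternionic structure. In AIII and CII, it interchanges the two eigenspaces of $\sigma$. In DIII, $\sigma$ and $\theta$ are induced by anticommuting complex structures. Thus $k=\dim E^\perp$ is at least $2$, and at least $4$ in DIII. The elements of $\m_u$ preserving $E$ form a subspace of codimension $k(N-k)$ in AI and AIII, $2k(N-k)$ in CII, and $k(N-k)/2$ in DIII. In the six columns this is at least $8,12,12,16,24,24$, again a contradiction.

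\smallskip
This proves all the values of $i^*(M)$ in the tables.

\section{The index}

By Proposition \ref{dich}(3), it remains to study $j(M)$. We show that $j(M)$ is at least the entry $i(M)$ in the tables, with equality whenever that entry is smaller than $i^*(M)$.

\subsection{Classical spaces}
Let $X\ne0$ be hyperbolic, and let $\lambda$ be the largest absolute value of its eigenvalues on the standard complex modules. If such a module is quaternionic, all multiplicities on it are even. The bounds in (a)--(c) count the weights that involve an extreme eigenvalue. They are equalities when $X$ has no eigenvalues other than $0$ and $\pm\lambda$.

\smallskip
(a) For AI, AII and the orthogonal and symplectic groups, $\m_\C$ is $S^2\C^N$ or $\Lambda^2\C^N$, up to a trivial summand. If $\lambda$ has multiplicity $d\le N/2$, then
\[
\nu(X)\ge d(N-2d)+\tfrac12d(d\pm1),
\]
with the upper sign for $S^2$.

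\smallskip
(b) For BDI and CII, $\m_\C=\C^P\otimes\C^Q$ with $P\le Q$. If $\lambda$ has multiplicities $s\le P/2$ and $t\le Q/2$ on the two factors, then
\[
\nu(X)\ge sQ+tP-3st.
\]
The right side is at least $P$ unless $P=Q=2$. This is clear if $st=0$ or $Q\ge3t$. Otherwise $s\le P/2$ shows that it is at least $P(Q-t)/2\ge P$. The value $P$ occurs for $(s,t)=(0,1)$.

This settles $\so_{a,b}+\so_{c,d}$ and $\fsp_p(\R)+\fsp_q(\R)$. It also settles $\f s(\f u_{a,b}+\f u_{c,d})$, where the bound is doubled. If both factors are quaternionic, we apply the same estimate to $P/2,Q/2,s/2,t/2$ and get $\nu(X)\ge2P$ unless $P=Q=4$. In that case $\fsp_2+\fsp_{1,1}$ gives $8$, and $\fsp_{1,1}+\fsp_{1,1}$ gives $4$ at $s=t=2$.

For $\so_p(\C)$, $\fsp_p(\C)$ and the group $SU_{a,b}$ (with $P=a+b$), we have $P=Q$ and $s=t=d$. The bound becomes $2dP-3d^2$.

\smallskip
(c) For CI and DIII, $\m_\C=E\oplus E^*$ with $E=S^2\C^n$ or $E=\Lambda^2\C^n$, and $\nu(X)$ is the number of nonzero weights of $X$ on $E$. Let $s,t$ be the multiplicities of $\lambda,-\lambda$, and put $d=s+t$. Then
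\[
\nu(X)\ge d(n-d)+\tfrac12s(s\pm1)+\tfrac12t(t\pm1).
\]
For $\f u_{a,b}$ we have $s=t$. For $\fsl_p(\C)+\R$ the same count gives $\nu(X)\ge2d(p-d)+s^2+t^2$.

\smallskip
In (a), in the last case of (b), and in (c), the smallest admissible $d$ gives the unbracketed entry of the table. The bounds are concave in $d$. In (c), for the larger admissible $d$, we first lower the bound by putting $s=t=d/2$. At the upper end of the range of $d$ the bounds are $N(N\pm2)/8$, $P^2/4$, $n(n\pm2)/4$ and $p^2/2$. Comparison of the endpoints shows that the smallest $d$ gives the minimum for $N\ge14$, $P\ge6$, $n\ge9$ and $p\ge4$, respectively. In the finitely many other cases we substitute the admissible multiplicities. A smaller value occurs only as follows, and these are the bracketed entries:
\[
\begin{array}{ll}
\text{AI:} & \so^*_8\ (d=4);\\
\text{AII:} & \fsp_3(\R)\ (d=3),\quad \fsp_{2,2}\ (d=4),\quad \fsp_{3,3}\ (d=6);\\
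\text{CI, CII:} & \gl_2(\HH)\ (s=t=2),\quad \fsp_2(\C)\ (d=2);\\
\text{DIII:} & \f u_{3,3}\ (s=t=3),\quad \gl_3(\HH)\ (s=4,\ t=2),\quad \gl_4(\HH)\ (s=t=4);\\
\text{groups:} & \so^*_{12}\ (d=6),\quad \fsp_{2,2}\ (d=4).
\end{array}
\]

(d) In the remaining classical cases, $\nu(X)$ counts pairs of unequal eigenvalues. For $\f s(\gl_p(\R)+\gl_q(\R))$ it counts the pairs $x_k\ne y_l$. The minimum is $p$, the least number of edges whose removal disconnects the complete bipartite graph $K_{p,q}$. The quaternionic version gives $4(p/2)=2p$. For $\fsl_p(\C)+\so_2$ it counts the ordered pairs $x_k\ne x_l$, with minimum $2p-2$. The groups $SL_n(\R)$ and $SL_n(\HH)$ give $n-1$ and $4(n-1)$.

\subsection{Exceptional spaces}
For a simple group, $j(M)$ is the least dimension of a real flag manifold, a number familiar from the theory of low-dimensional actions (see \cite{St}). In Bourbaki's numbering, the Satake diagrams show that the minimum comes from $\alpha_1$ for $\g_{2(2)},\f e_{6(6)},\f e_{6(-26)},\f e_{7(-5)}$, from $\alpha_4$ for the forms of $\f f_4$, from $\alpha_2$ for $\f e_{6(2)},\f e_{6(-14)}$, from $\alpha_7$ for $\f e_{7(7)},\f e_{7(-25)}$, and from $\alpha_8$ for the forms of $\f e_8$. This gives the entries in Table 2.

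For Table 3 we take $X$ in a maximal split abelian subalgebra $\f b\subset\h$. We put $z(X)=\dim\m_0(X)$, the number of weights vanishing at $X$. We use that a hyperplane through the center of a cube contains at most half of its vertices.

\smallskip
(1) In type G the weights are $(\pm3,\pm1)$ and $(\pm1,\pm1)$. So $z\le2$ and $j=3$.

\smallskip
(2) Consider FII, the four forms of EIII other than $\so_{5,5}+\R$, the forms $\so_{8,4}+\su_2$ and $\so_{10,2}+\fsl_2$ of EVI, and $\so_{12,4}$. On $\f b$, or on a torus containing it, the weights are the vertices of a cube with equal multiplicities. For $\so_{8,1}$ the cube is one-dimensional and $j=8$. In the other cases a vector $(1,1,0,\dots)\in\f b$ annihilates half of the weights, so $j=\frac14\dim\m$.

\smallskip
(3) In EIV the nonzero weights are the $24$ short roots of $F_4$, which form a root system $D_4$. A hyperplane contains at most $12$ of them, and this gives $j=6$ for $\f f_{4(4)}$. For $\f f_{4(-20)}$ we have $\f b=\R\varepsilon_1$ and $j=1+8=9$.

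\smallskip
(4) Consider EI with $\mu=1$, and the forms $\su_{4,4}$, $\su_{6,2}$ of EV with $\mu=2$. On a four-dimensional torus containing $\f b$, the nonzero weights are $(\pm1,\pm1,\pm1,\pm1)$ with multiplicity $1$ and $\pm\varepsilon_k\pm\varepsilon_l$ with multiplicity $\mu$. More than six of the latter vanish only if $X$ is proportional to $(\pm1,\pm1,\pm1,\pm1)$ or to some $\varepsilon_k$. In these two cases $\nu(X)$ is $5+6\mu$ and $8+6\mu$. In all other cases $\nu(X)\ge4+9\mu$, with equality at $(1,1,0,0)$.

Now $\f b$ contains $(1,1,1,1)$ for $\fsp_4(\R)$, $\fsp_{2,2}$ and $\su_{4,4}$. It is $\R(1,1,0,0)$ for $\fsp_{3,1}$, and it is spanned by $\varepsilon_1,\varepsilon_2$ for $\su_{6,2}$. We obtain $11,11,17,13,20$.

\smallskip
(5) Consider FI with $\mu=1$, the three forms of EII with a factor $\su_{a,b}$, where $\mu=2$, and $\so^*_{12}+\fsl_2$ with $\mu=4$. On a four-dimensional torus containing $\f b$, the weights are $(\pm1,\pm1,\pm1;\pm1)$ with multiplicity $1$ and $(\pm\varepsilon_k;\pm1)$ with multiplicity $\mu$. We have $z=8\mu$ if $X$ is proportional to some $(\varepsilon_k;0)$, and $z=6\mu+6$ if all four coordinates have the same absolute value. In all other cases $z\le4\mu+8$.

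Hence $j\ge8$ for FI, $j=11$ for $\su_{3,3}+\fsl_2$, and $j=16$ for $\so^*_{12}+\fsl_2$. For $\su_{4,2}$ and $\su_{5,1}$ the third coordinate vanishes on $\f b$, and $(\varepsilon_1;0)$ gives $j=12$.

\smallskip
(6) For $\f e_{6(2)}+\so_2$ and $\f e_{6(-14)}+\so_2$, the Satake diagrams show that $\f b$ lies in a Cartan subalgebra of $\f f_4$. Its nonzero weights on $\m_\C$ are the short roots, each with multiplicity $2$. So $j\ge12$ by (3), and the highest coroot of $\f e_6$ gives equality.

\smallskip
(7) In all remaining cases $\h$ has maximal rank, so $z(X)$ counts roots of $\g_\C$ that belong to $\m_\C$. The roots vanishing at $X$ lie in a maximal Levi subalgebra, on which $\sigma$ is inner. The largest inner symmetric spaces of such subalgebras have dimension $24$ in $\f e_6$ (type $D_5$), $40$ in $\f e_7$ (type $E_6$), and $70$ in $\f e_8$ (type $E_7$). The other Levi types in $\f e_8$ give at most $48$. If $M_u$ is Hermitian, so is the symmetric space of the Levi subalgebra, and the bounds improve to $20$ in $\f e_6$ and $32$ in $\f e_7$.

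These bounds are attained as follows.
\begin{itemize}
\item In EII and EV, take $X$ in $\fsl_N(\R)$ or $\fsl_{N/2}(\HH)$ with two eigenvalues, of multiplicities $2$ and $N-2$. Then $z=24$ for $N=6$ and $z=40$ for $N=8$.
\item In EVI and EVIII, let $X$ span the center of $\gl_6(\R)$, $\gl_3(\HH)$, $\gl_8(\R)$ or $\gl_4(\HH)$, chosen so that the half-spin module restricts to $\Lambda^{\rm odd}\C^6$ or $\Lambda^{\rm even}\C^8$. Then $z=40$ or $z=70$. For $\so^*_{12}+\su_2$ and $\so^*_{16}$ this restriction is forced, since the module is quaternionic in the first case and real in the second.
\item In EIII and EVII, the elements $X$ from Section 5.1 give $z=20$ and $z=32$.
\end{itemize}

Finally, in EIX we have $\m_\C=\C^{56}\otimes\C^2$. For an upper bound on $z$ we may replace $X$ by an element of the same complex torus whose centralizer is a maximal Levi subalgebra. If its $\fsl_2$-component is nonzero, then $z\le56$. If that component is zero and $z>48$, then the centralizer has type $E_7$, and $X$ is a multiple of a coroot of $\f e_7$. The grading $56=12+32+12$ then gives $z=64$. The highest coroot is hyperbolic in all three noncompact forms of $\f e_7$, so $j=24$.

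\subsection{Proof of Theorem \ref{B}}
Part (1) follows from Proposition \ref{dich}(3), Section 5 and the calculations above.

For part (2), let $M_c$ be the compact real form of $M$. Then $\m_+$ is the Lie triple system of $M_c$ and $\m_-=i\m_+$. We have $2i(M_c)\le\dim M_c$: this is clear for $G_2/SO_4$, and otherwise it holds because the complement of a reflective system is reflective. Lemma \ref{split} therefore gives $i^*(M)\ge2i(M_c)$. Complexifying a system that realizes $i(M_c)$ gives equality. The tables show that $i(M_c)=i^*(M_s)$.

Every hyperbolic element of $\h$ is conjugate into a split Cartan subalgebra of the isotropy algebra of $M_s$. Hence $j(M)=2j(M_s)$, and Proposition \ref{dich}(3) gives $i(M)=2i(M_s)$.

For part (3), the systems in Section 5.1 are reflective outside type G, and complexification preserves reflectivity. For a real form of type G, the complexification of an involution is conjugate to an involution of the compact form. By Theorem \ref{Riem}, reflective systems thus have codimension at least $4>3$. For $G_2(\C)/SO_4(\C)$ an involution is linear or antilinear, and the codimension is at least $8>6$. \qed

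\medskip
Comparing the tables with the ranks gives the equality case of Theorem \ref{A}. The Riemannian part of it is due to Berndt and Olmos (\cite{BO2}).

\begin{corollary}
A simple symmetric space satisfies $i(M)=\rk(M)$ if and only if, up to coverings and duality, it is one of
\[
SL_{a+b}(\R)/SO_{a,b},\qquad SO_{a+c,b+d}/SO_{a,b}SO_{c,d},\qquad SL_{p+q}(\R)/S(GL_p(\R)GL_q(\R)),
\]
\[
Sp_n(\R)/GL_n(\R),\qquad SL_n(\R),
\]
or the complexification of one of them. In particular, $M$ has a totally geodesic hypersurface if and only if it has constant curvature or is locally $SL_{q+1}(\R)/GL_q(\R)$.
\end{corollary}

The bound $c<r$ in Theorem \ref{A}(2) is sharp for the spaces in the corollary. For the others we leave the following question open: if $M$ is Riemannian and $V\subset T_oM$ has codimension less than $i(M)$, do the vectors $R(x,y)z$ with $x,y,z\in V$ always span $T_oM$?

\end{document}
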